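\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\irr#1{{\rm Irr}(#1)}
\def\irrp#1{{\rm Irr}_{p'}(#1)}
\def\phi{{\varphi}}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\acdd}[2]{{\rm acd}_{#1} (#2)}
\newcommand{\acd}[1]{\acdd {}{#1}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title[Bounded average character degrees]{Bounded average character degrees, $p$-nilpotence, and derived length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C15.}
\keywords{character degrees, $p$-nilpotence, averages, derived length}

\begin{abstract}
Let $G$ be a finite group whose irreducible characters of degree prime to $p$ have average degree at most $a$. We prove that $G$ has a solvable subgroup, of index prime to $p$ and bounded in terms of $a$ alone, whose derived subgroup is $p$-nilpotent. When $O_{p'}(G) = 1$, we give a structural condition that is necessary and sufficient for the average to be bounded. We then study the Sylow normalizer. As a special case, we show that a group of odd order with average character degree at most $a$ has a subgroup of derived length at most $3$ whose index is bounded in terms of $a$.
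\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, and $p$ is a prime. Let $\irrp G$ consist of the irreducible characters of $G$ whose degrees are prime to $p$, and put
$$
\acdd {p'}G = \frac {\sum_{\chi \in \irrp G} \chi (1)}{|\irrp G|}.
$$
When $p$ does not divide $|G|$, this is the average $\acd G$ of all the irreducible character degrees, which was studied by Isaacs, Loukaki, and Moret\'o in \cite{ILM}. Thompson's theorem \cite{thompson} says that $G$ is $p$-nilpotent if $\acdd {p'}G = 1$. Hung proved in Theorems 1.1 and 1.2 of \cite{hung} that $G$ is $p$-nilpotent if $\acdd {p'}G < 4/3$ and solvable if $\acdd {p'}G < 11/4$. For odd $p$, Lewis replaced $4/3$ by the best possible bound $2(p+1)/(p+3)$ in Theorem 1.1 of \cite{lewis}, and Elsharif and Lewis found the best bounds for groups of odd order in \cite{EL}.

Each of these results concerns the average below one small threshold. We ask what can be said when the average is bounded by an arbitrary number. There are two classical models. Isaacs and Passman showed that a group whose largest character degree is bounded has an abelian subgroup of bounded index (Theorem 12.23 of \cite{text}). Neumann showed in \cite{neumann} that a group whose average class size is bounded has a subgroup of bounded index whose derived subgroup has bounded order. For the average degree, Moret\'o proved in Theorem A of \cite{moreto} that a group with trivial solvable radical has order bounded in terms of $\acd G$. Our first result extends Thompson's theorem to every value of the average. Here and below, the function $f$ depends on neither $p$ nor $G$.

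\begin{theorem} \label{first}
There is a function $f$ with the following property. If $\acdd {p'}G \le a$, then $G$ has a solvable subgroup $K$ such that $|G:K|$ is prime to $p$, $|G:K| \le f(a)$, and $K'$ is $p$-nilpotent.
\end{theorem}

In particular, the core of $K$ is a solvable normal subgroup of bounded index and of $p$-length at most $1$. We cannot ask that $K$ itself be $p$-nilpotent, since the affine group of the field of order $p^n$ has $\acdd {p'}G < 2$. Also, $f$ cannot be a polynomial: $\acdd {p'}{S_p} = 2^{p-1}/p$, and a solvable subgroup of $S_p$ of $p'$-index has index at least $(p-2)!$.

When $O_{p'}(G) = 1$, we obtain a characterization.

\begin{theorem} \label{second}
Let $P$ be a Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item If $O_{p'}(G) = 1$ and $\acdd {p'}G \le a$, then $N_G(P)$ has an abelian $p'$-subgroup $A$ such that $|G:PA|$ and the number of orbits of $A$ on $[P/P',A]$ are both at most $f(a)$.
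\item Conversely, if $A$ is an abelian $p'$-subgroup of $N_G(P)$ with $r$ orbits on $[P/P',A]$, then $\acdd {p'}G \le r|G:PA|^2$.
\end{enumerate}
\end{theorem}

These theorems say little about $O_{p'}(G)$. The average also controls the part of this subgroup that centralizes $P$, and here we obtain a bound on derived length that does not grow with $a$.

\begin{theorem} \label{third}
Let $P$ be a Sylow $p$-subgroup of $G$. If $\acdd {p'}G \le a$, then $N_G(P)/P'$ has a normal subgroup $H$ of index at most $f(a)$ such that $H'''$ is a $2$-group. In particular, if $p = 2$, then $N_G(P)/P$ has a subgroup of index at most $f(a)$ and derived length at most $3$.
\end{theorem}

Taking a prime $p$ that does not divide $|G|$, we have the following.

\begin{corollary} \label{fourth}
If $\acd G \le a$, then $G/O_2(G)$ has a normal subgroup of index at most $f(a)$ and derived length at most $3$. In particular, $G$ itself has such a subgroup when $|G|$ is odd.
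\end{corollary}

Moret\'o asked in Section 5 of \cite{moreto} whether the derived length of a solvable group is bounded in terms of $\acd G$. For groups of odd order, Corollary \ref{fourth} gives much more: it is an analogue of the theorems of Isaacs--Passman and Neumann. The Frobenius groups of order $q(q-1)/2$, for primes $q \equiv 3 \pmod 4$, have average degree less than $3$, so derived length $3$ cannot be replaced by $1$. We do not know whether it can be replaced by $2$, and we have not been able to remove $O_2(G)$ from the statement.

Our methods borrow from additive combinatorics. In Section 3, a count of additive quadruples lets us assume that linear characters account for a fixed share of the degree sum. In Section 5, we prove a version of Roth's theorem on three-term progressions for an orbit of irreducible characters. That section uses the theorem of Breuillard, Green, and Tao \cite{BGT} on approximate groups, so we have no explicit bound in Theorem \ref{third}. The classification of the finite simple groups is used only in Lemma \ref{radical}.

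\section{Bits and Pieces}

We write $k_p(G) = |\irrp G|$, and we set
$$
T_p(G) = \sum_{\chi \in \irrp G} \chi(1) \qquad \text{and} \qquad \tau_p(G) = \frac{T_p(G)}{|G:G'|}.
$$
A quantity is \emph{bounded} if it is at most a function of the numerical parameters in the hypothesis under discussion, other than the prime. We start with subgroups of $p'$-index. The argument for $T_p(K) \le T_p(G)$ should be compared with the one used by Law in \cite{law} for sums of squares.

\begin{lemma} \label{index}
Let $K$ be a subgroup of $G$ whose index $t$ is prime to $p$.
\begin{enumerate}
\item Each member of $\irr K$ lies under at most $t$ members of $\irr G$.
\item $k_p(G)/t \le k_p(K) \le t k_p(G)$ and $T_p(K) \le T_p(G) \le tT_p(K)$.
\item $\tau_p(K) \le t \tau_p(G)$ and $\acdd {p'}G \le t^2 \tau_p(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi \in \irr K$ lies under $\chi \in \irr G$, then $\phi(1) \le \chi(1) \le t\phi(1)$. Thus $\phi^G$ and $\chi_K$ each have at most $t$ irreducible constituents. If $\chi$ has $p'$-degree, then so does some constituent of $\chi_K$, and if $\phi$ has $p'$-degree, then so does some constituent of $\phi^G$. This gives (1) and the bounds on $k_p(K)$. The distinct constituents of $\chi_K$ have degree sum at most $\chi(1)$, and those of $\phi^G$ have degree sum at most $t\phi(1)$, so (2) follows. For (3), use (2) together with $|G:G'| \le t|K:K'|$ and $k_p(K) \ge |K:K'|$.
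\end{proof}

\begin{lemma} \label{normal}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}
\item $\tau_p(G/N) \le \tau_p(G)$.
\item Suppose that $N \le G'$ and that $\theta_1, \dots, \theta_r \in \irrp N$ lie in distinct $G$-orbits. If each $\theta_i$ extends to its stabilizer $I_i$, and each $I_i$ has $p'$-index, then $\tau_p(G) \ge \sum_i \theta_i(1) |G':G' \cap I_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear characters $\lambda$ of $G$ have $|G'N:G'|$ different restrictions to $N$, and different restrictions give disjoint subsets $\lambda \irrp {G/N}$ of $\irrp G$. Hence $T_p(G) \ge |G'N:G'|T_p(G/N)$, which is (1). In (2), Gallagher's theorem and the Clifford correspondence give at least $|I_i:G' \cap I_i|$ irreducible characters of degree $\theta_i(1)|G:I_i|$ over $\theta_i$. These contribute at least $\theta_i(1)|G:G' \cap I_i|$ to $T_p(G)$.
\end{proof}

By Jordan's theorem (Theorem 14.12 of \cite{text}), there is a function $J$ such that every finite complex linear group of degree at most $m$ has an abelian normal subgroup of index at most $J(m)$. We use this to find irreducible products.

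\begin{lemma} \label{product}
Let $\beta \in \irr G$ have degree at most $m$, and let $d$ be a positive integer. Then $G$ has a normal subgroup $N$ of index at most $J(m)d^{m^2}$ such that $\chi\beta$ is irreducible whenever $\chi \in \irr G$ has degree $d$ and $\chi_N$ is irreducible.
\end{lemma}

\begin{proof}
Choose $A$ normal in $G$ of index at most $J(m)$ so that $\beta_A$ is a sum of linear characters $\lambda_i$. Let $N$ be the intersection of $A$ with the kernels of those characters $\lambda_i \overline{\lambda_j}$ whose order divides $d$. Then $N$ is normal in $G$ and $|A:N| \le d^{m^2}$.

Let $\chi$ be as in the statement, and let $\xi$ be a common irreducible constituent of $\chi\overline\chi$ and $\beta\overline\beta$. Each irreducible constituent $\mu$ of $\xi_A$ has the form $\lambda_i\overline{\lambda_j}$. Since $\chi_A$ is irreducible, we have $\mu\chi_A = \chi_A$, and taking determinants gives $\mu^d = 1_A$. Thus $N \le \ker \xi$. But $1_N$ occurs just once in $(\chi\overline\chi)_N$, so $\xi = 1_G$. Therefore $[\chi\beta,\chi\beta] = [\chi\overline\chi,\beta\overline\beta] = 1$.
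\end{proof}

We next dispose of nonsolvable groups. The construction of the character $\theta$ below comes from the proof of Theorem 2.1 of \cite{hung}.

\begin{lemma} \label{radical}
If $\tau_p(G) \le c$, then the solvable radical of $G$ has bounded index.
\end{lemma}

\begin{proof}
By Lemma \ref{normal} (1), we may assume that the radical is trivial. The socle is then $N = \prod_j S_j^{n_j}$ for nonisomorphic nonabelian simple groups $S_j$, and $G \le \Aut(N) = \prod_j \Aut(S_j) \wr {\rm Sym}(n_j)$. By a theorem of Navarro and Tiep (Theorem 3.3 of \cite{NT}; see Lemma 2.2 of \cite{hung}), $\Aut(S_j)$ has an orbit $\mathcal O_j$ of $p'$-length on the nonprincipal characters in $\irrp {S_j}$ whose members extend to their stabilizers in $\Aut(S_j)$.

The characters of $N$ all of whose factors lie in the appropriate $\mathcal O_j$ form one $\Aut(N)$-orbit, of $p'$-length. This orbit contains a character $\prod_j \vartheta_j^{\times n_j}$, with stabilizer $\prod_j B_j \wr {\rm Sym}(n_j)$, where $B_j$ is the stabilizer of $\vartheta_j$. Letting these wreath products act on tensor powers of modules that extend the $\vartheta_j$, we see that this character extends to its stabilizer. The same then holds for every character in the orbit. One of them, say $\theta$, lies in a $G$-orbit of $p'$-length, and Lemma \ref{normal} (2) gives $\theta(1) \le c$. Since $\theta$ is faithful, Jordan's theorem bounds $|N|$, and hence $|G|$.
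\end{proof}

\section{Linear characters}

In this section, we show that if many characters have one small degree, then a large subgroup has comparably many linear characters.

\begin{theorem} \label{linear}
Let $d$ be a positive integer and let $C \ge 1$. Suppose that at least $k_p(G)/C$ members of $\irrp G$ have degree $d$. Then $G$ has a subgroup $K$ of $p'$-index such that $|G:K|$ and $k_p(G)/|K:K'|$ are bounded in terms of $d$ and $C$.
\end{theorem}

\begin{proof}
We use induction on $d$. If $d = 1$, take $K = G$. In general, let $X$ be the set of irreducible characters of degree $d$, and put $n = |X|$ and $\delta = 1/(Cd^2)$. If $|G:G'| \ge \delta n/2$, then we may again take $K = G$. We therefore assume that $|G:G'| < \delta n/2$.

For each pair $\chi, \eta \in X$, select a constituent of $\chi\eta$ in $\irrp G$. By the Cauchy--Schwarz inequality, there are at least $n^4/k_p(G) \ge n^3/C$ quadruples $(\chi,\eta,\psi,\omega) \in X^4$ for which the same constituent was selected from $\chi\eta$ and from $\psi\omega$. In that case $\omega$ is a constituent of $\chi\eta\overline\psi$, which has at most $d^2$ constituents of degree $d$. Thus, for at least $\delta n^3$ triples $(\chi,\eta,\psi)$, the character $\chi\eta\overline\psi$ has an irreducible constituent of degree $d$.

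If $\eta\overline\psi$ has a linear constituent $\lambda$, then $\eta = \lambda\psi$. This accounts for at most $n^2|G:G'| < \delta n^3/2$ triples. We can therefore fix $\eta$ and $\psi$ so that $\eta\overline\psi$ has no linear constituent and at least $\delta n/2$ characters $\chi$ complete one of our triples. Now $\eta\overline\psi$ has at most $d^2$ irreducible constituents. So one of them, say $\beta$, is such that $\chi\beta$ has a constituent of degree $d$ for at least $\delta n/(2d^2)$ characters $\chi \in X$. As $\beta$ is nonlinear, these products $\chi\beta$ are reducible.

By Lemma \ref{product}, all of these characters $\chi$ are reducible on one normal subgroup $N$ of index at most $j = J(d^2)d^{d^4}$. Let $L = NP$, where $P$ is a Sylow $p$-subgroup of $G$. Since $L/N$ is a $p$-group and $p$ does not divide $d$, each $\chi_L$ is reducible as well (Corollary 11.29 of \cite{text}). Hence $\chi_L$ has a constituent in $\irrp L$ of degree less than $d$. By Lemma \ref{index} (1), there is some $d_1 < d$ such that at least $\delta n/(2d^3 j)$ members of $\irrp L$ have degree $d_1$. Also $k_p(L) \le jCn$. Thus $L$ satisfies our hypothesis with $d_1$ and $2C^2d^5j^2$ in place of $d$ and $C$. Since $k_p(G) \le jk_p(L)$, the subgroup $K$ that induction provides for $L$ also serves for $G$.
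\end{proof}

\begin{corollary} \label{reduction}
If $\acdd {p'}G \le a$, then $G$ has a subgroup $K$ of bounded $p'$-index such that $\tau_p(K)$ is bounded.
\end{corollary}

\begin{proof}
At least half of the members of $\irrp G$ have degree at most $2a$, so some degree $d \le 2a$ occurs at least $k_p(G)/(4a)$ times. Take $K$ from Theorem \ref{linear}, and note that $T_p(K) \le T_p(G) \le ak_p(G)$.
\end{proof}

\section{Semi-direct products}

As in \cite{hung} and \cite{lewis}, the solvable case comes down to a split extension. Modules are allowed to have mixed characteristic.

\begin{theorem} \label{split}
Let $G = VH$ be a semi-direct product, where $H$ is solvable and $V$ is a faithful, completely reducible $H$-module. Assume that $V$ is a $p$-group or that $p$ does not divide $|G|$, and let $P$ be a Sylow $p$-subgroup of $H$. If $\tau_p(G) \le c$, then $H$ has a subgroup $P \times A$ of bounded index with $A$ abelian.
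\end{theorem}

\begin{proof}
We may assume that $c$ is an integer. After factoring out $C_V(H)$, we may also assume that $V = [V,H] \le G'$. Write $U = \irr V$ additively; it too is faithful and completely reducible. Every $u \in U$ extends to its stabilizer in $G$, so Lemma \ref{normal} (2) gives
\begin{equation} \label{orbits}
\sum_u |u^{H'}| \le c,
\end{equation}
where $u$ runs over representatives of the $H$-orbits of $p'$-length on $U$. Let $W = C_U(P)$. The elements of $W$ lie in orbits of $p'$-length, and $W$ meets every nonzero $P$-submodule of $U$ nontrivially.

We first bound $|H'|$. The subgroup $M = PH'$ is normal in $H$, so $H$ permutes the homogeneous components $U_1, \dots, U_s$ of $U_M$. Choose an irreducible $M$-submodule $X_i$ of $U_i$ and a nonzero vector $w_i \in X_i \cap W$. The vector $w_1 + \dots + w_j$ has exactly $j$ nonzero components, so these $s$ vectors lie in different $H$-orbits. By (\ref{orbits}), we have $s \le c$ and $|w_i^{H'}| \le c$. Now $w_i^{H'} = w_i^M$ spans $X_i$, and $U_i$ is a sum of copies of $X_i$. Hence $H'$ acts faithfully on the union of the sets $w_i^{H'}$, and so $|H'| \le (c!)^c$.

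It follows that $F = C_H(H')$ is a normal subgroup of bounded index, and it is nilpotent of class at most $2$. Since $O_p(H) = 1$, we see that $F$ is a $p'$-group, and so $|P|$ is bounded. Each element of $P$ has at most $|H'|$ conjugates, so $Y = C_F(P)$ has bounded index in $H$. By (\ref{orbits}), $Y$ has a bounded number of orbits on $W$. Furthermore, $W$ is a faithful, completely reducible $Y$-module. If $V$ is a $p$-group, this follows from Thompson's $P \times Q$ lemma (Theorem 4.31 of \cite{FGT}) and Maschke's theorem. Otherwise $W = U$ and $Y = F$, and it follows from Clifford's theorem.

Write $W$ as a direct sum of irreducible $Y$-modules $W_i$. Vectors with different supports lie in different orbits, so the number of summands is bounded. Let $Y_i = Y/C_Y(W_i)$, let $E$ be the field ${\rm End}_Y(W_i)$, and let $n = \dim_E W_i$. Then $Z(Y_i) \le E^\times$. Each $y \in Y_i$ is an eigenvector for the conjugation action of $Y_i$ on ${\rm End}_E(W_i)$, with eigenvalues $[y,g]$ for $g \in Y_i$, and these eigenvalues determine the coset $yZ(Y_i)$. Representatives of the cosets are therefore linearly independent, so $|Y_i:Z(Y_i)| \le n^2$. Thus $Y$ has at least $|E|^n/(n^2|E|) \ge 2^{n-1}/n^2$ orbits on $W_i$, and $n$ is bounded. We conclude that $|Y:Z(Y)|$ is bounded, and we take $A = Z(Y)$.
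\end{proof}

\begin{corollary} \label{solvable}
If $G$ is solvable and $\tau_p(G) \le c$, then $G$ has a subgroup $K$ of bounded $p'$-index such that $K'$ is $p$-nilpotent. If $p$ does not divide $|G|$, then we may choose $K$ so that $K'$ is nilpotent.
\end{corollary}

\begin{proof}
If $p$ divides $|G|$, let $\overline G = G/O_{p'}(G)$, and otherwise let $\overline G = G$. Let $R$ be the preimage in $G$ of the Fitting subgroup of $\overline G$. By Gasch\"utz's theorem (Theorem 1.12 of \cite{MaWo}) and Lemma \ref{normal} (1), $\overline G/\Phi(\overline G)$ is a group $VH$ as in Theorem \ref{split}, with $H \cong G/R$. Let $K/R$ correspond to $P \times A$. Then $K'R/R$ is a $p$-group. In the first case, $R/O_{p'}(G)$ is a $p$-group, so $K'$ is $p$-nilpotent. In the second case, $K' \le R$ is nilpotent.
\end{proof}

\section{Derived subgroups of odd order}

This section is devoted to the following theorem. The bound does not depend on $q$.

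\begin{theorem} \label{odd}
Let $q$ be an odd prime, and let $N$ be a normal $q$-subgroup of $G$ such that $G/N$ is abelian. If $\sum_{\chi \in \irr G} \chi(1) \le C|G:N|$, then the degree of every $\theta \in \irr N$ is bounded in terms of $C$.
\end{theorem}

We fix $G$, $N$, and $\theta$ as in the theorem, and we write $x \lesssim y$ to mean that $x/y$ is bounded in terms of $C$. Because $G/N$ is abelian, the irreducible characters of $G$ over $\delta \in \irr N$ share one degree $d(\delta)$. If $\delta$ has $t$ conjugates in $G$, then the squares of the degrees of these characters sum to $|G:N|t\delta(1)^2$. Our hypothesis therefore says that
\begin{equation} \label{budget}
\sum_{\delta \in \irr N} \frac{\delta(1)^2}{d(\delta)} \le C.
\end{equation}
Let $\theta_1, \dots, \theta_n$ be the $G$-conjugates of $\theta$, and fix $\chi \in \irr G$ over $\theta$. We set
$$
w = n\theta(1)^2, \quad m = \frac{|N|}w, \quad \Theta = \frac{\chi_N}{\chi(1)} = \frac{\theta_1 + \dots + \theta_n}{n\theta(1)}, \quad \Omega = |\Theta|^2.
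$$
Then $0 \le \Omega \le 1$ and $\sum_{x \in N} \Omega(x) = m$. The set $\mathcal S = \{ \delta \in \irr N \mid d(\delta) \le w \}$ is stable under Galois automorphisms, and (\ref{budget}) gives $\sum_{\delta \in \mathcal S} \delta(1)^2 \le Cw$.

For a class function $\xi$, put $\xi^{(2)}(x) = \xi(x^2)$. Since $|N|$ is odd, $\theta_j^{(2)}$ is a Galois conjugate of $\theta_j$. When $\theta$ is linear, $[\Theta^2,\Theta^{(2)}]$ is a normalized count of the three-term progressions $\theta_i\theta_k = \theta_j^2$. We shall estimate this inner product from above and from below.

\begin{lemma} \label{upper}
The irreducible constituents of every $\theta_i\overline{\theta_k}$ lie in $\mathcal S$, and
$$
[\Theta^2,\Theta^{(2)}] \le \frac{C}{w\sqrt{\theta(1)}}.
$$
\end{lemma}

\begin{proof}
The $\theta_i$ have a common stabilizer $I$, of index $n$. Choose a projective representation of $I$ associated with $\theta$ whose factor set takes roots of unity as values and is constant on cosets of $N$ (see Theorems 5.5 and 5.6 of \cite{navarro}). Its $G$-conjugates are associated with the $\theta_i$, and they have the same factor set, since $G$ centralizes $I/N$. This factor set defines a central extension $\hat I$ of $I$ by a cyclic group $Z$. The group $\hat I$ contains $N \times Z$ as a normal subgroup with abelian quotient, and each $\theta_i$ extends to a character $\phi_i$ of $\hat I$. All of the $\phi_i$ lie over one character $\mu$ of $Z$.

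Now $\phi_i\overline{\phi_k}$ is a character of $I$. Let $\ell_{ik}$ be the number of its irreducible constituents, counting multiplicity. If such a constituent $\xi$ lies over $\delta \in \irr N$, then $d(\delta) \le n\xi(1) \le w$. This proves the first assertion. It also shows that
$$
\ell_{ik} = \sum_\xi [\phi_i\overline{\phi_k},\xi] \sum_\delta \frac{[\xi_N,\delta]\delta(1)}{\xi(1)} \le n\sum_\delta \frac{[\theta_i\overline{\theta_k},\delta]\delta(1)}{d(\delta)}.
$$
By comparing degrees, we have $\sum_k [\theta_i\overline{\theta_k},\delta] = \sum_k [\theta_i\overline\delta,\theta_k] \le \delta(1)$. Hence (\ref{budget}) yields $\sum_{i,k} \ell_{ik} \le Cn^2$.

The character $\theta_j^{(2)} \times \mu^2$ is irreducible and $\hat I$-invariant. Since $\hat I/NZ$ is abelian, it occurs with the same multiplicity $b$ in every irreducible character of $\hat I$ that lies over it. It is also the restriction of the generalized character $\phi_j^{(2)}$, so $b = 1$. It follows that $\phi_i\phi_k$ has at least $r_{ik} = \sum_j [\theta_i\theta_k,\theta_j^{(2)}]$ irreducible constituents, counting multiplicity. Therefore
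$$
r_{ik} \le [\phi_i\phi_k,\phi_i\phi_k] = [\phi_i\overline{\phi_k},\phi_i\overline{\phi_k}] \le \ell_{ik}^2.
$$
We also have $r_{ik} \le \theta(1)$, so $r_{ik} \le \ell_{ik}\sqrt{\theta(1)}$. Summing over $i$ and $k$, we obtain $n^3\theta(1)^3[\Theta^2,\Theta^{(2)}] \le Cn^2\sqrt{\theta(1)}$.
\end{proof}

The lower bound needs three results from the literature. A \emph{$\kappa$-approximate group} is a finite subset $X$ of a group such that $1 \in X = X^{-1}$ and $X^2$ is covered by $\kappa$ left translates of $X$. Note that then $|X^j| \le \kappa^{j-1}|X|$.

\begin{enumerate}
\item[(a)] (The Balog--Szemer\'edi--Gowers theorem, in the form of Theorem 5.4 of \cite{tao}.) Suppose that $x_1x_2 = x_3x_4$ has at least $|A|^3/c$ solutions in a nonempty finite subset $A$ of a group. Then there are an element $g$ and a $\kappa$-approximate group $X$ with $|X| \le \kappa|A|$ and $|A \cap gX| \ge |A|/\kappa$, where $\kappa$ depends only on $c$.
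\item[(b)] (Theorem 1.6 of \cite{BGT}.) If $X$ is a $\kappa$-approximate group, then the ambient group has subgroups $H_0 \trianglelefteq L$ with $H_0 \subseteq X^4$ and $L/H_0$ nilpotent. The class of $L/H_0$, its number of generators, and the number of left cosets of $L$ that meet $X$ are bounded in terms of $\kappa$.
\item[(c)] (Bergman and Lenstra \cite{BL}.) If $H \le G$ and $|H:H \cap H^g| \le c$ for all $g \in G$, then $G$ has a normal subgroup $M$ such that $|H:H \cap M|$ and $|M:H \cap M|$ are bounded in terms of $c$.
\end{enumerate}

\begin{lemma} \label{subgroup}
There is a subgroup $H$ of $N$ with $|H| \lesssim m \lesssim \sum_{x \in H} \Omega(x)$.
\end{lemma}

\begin{proof}
Let $\Psi(x)$ be the average of $\Omega$ over the generators of $\langle x \rangle$. Then $0 \le \Psi \le 1$, and $\Psi$ and $\Omega$ have the same sum over every subgroup. Since $\Psi$ is the average of the Galois conjugates of $\Omega$, Lemma \ref{upper} shows that $\Psi = \sum_{\delta \in \mathcal S} c_\delta\delta$, where $c_\delta \ge 0$ and $\sum c_\delta\delta(1) = 1$. By the orthogonality relations and H\"older's inequality,
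$$
\sum_{x_1x_2 = x_3x_4} \prod_{i=1}^4 \Psi(x_i) = |N|^3 \sum_{\delta \in \mathcal S} \delta(1)^2 \Big( \frac{c_\delta}{\delta(1)} \Big)^4 \ge \frac{|N|^3}{(Cw)^3} = \frac{m^3}{C^3}.
$$
Put $\eta = 1/(8C^3)$ and $A = \{ x \in N \mid \Psi(x) \ge \eta \}$, so that $|A| \le m/\eta$. The terms in which some $x_i$ lies outside $A$ contribute at most $4\eta m^3$. Hence $x_1x_2 = x_3x_4$ has at least $m^3/(2C^3)$ solutions in $A$, and in particular $|A| \gtrsim m$.

Apply (a) and (b) in $N$ to obtain $X$, $L$, and $H_0$, and put $Y = X^2 \cap L$. Then $|Y| \lesssim m$, and there is a subset $B$ of $A$ with $|B| \gtrsim m$ and $B^{-1}B \subseteq Y$. We can write $\Psi(x) = \langle \rho(x)v,v \rangle$ for a unitary representation $\rho$ and a unit vector $v$. Thus
$$
\eta^2|B|^2 \le \Big\| \sum_{x \in B} \rho(x)v \Big\|^2 = \sum_{x,y \in B} \Psi(x^{-1}y) \le |B|\sum_{y \in Y} \Psi(y).
$$
It follows that for some $\eta_1 \gtrsim 1$, the set $A_1 = \{ x \in N \mid \Psi(x) \ge \eta_1 \}$ satisfies $|A_1 \cap Y| \gtrsim m$. Also $|A_1| \lesssim m$.

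Let $\gamma = |A_1 \cap Y|/(2|A_1|) \gtrsim 1$. Call a cyclic subgroup $D$ \emph{good} if its generators lie in $A_1$ and a proportion at least $\gamma$ of them lie in $Y$. Since $A_1$ is a union of full sets of generators of cyclic subgroups, at least half of the elements of $A_1 \cap Y$ generate good subgroups. If $D$ is good, then $D \le L$, and $Y \cap D$ is a symmetric generating set that contains $1$ and has size at least $\gamma|D|/2$. The corresponding Cayley graph has diameter at most $3|D|/|Y \cap D| \le 6/\gamma$, so $D$ lies in a bounded power of $X$.

Let $H$ be generated by $H_0$ and the good subgroups. Then $\sum_{x \in H} \Psi(x) \ge \eta_1|A_1 \cap Y|/2 \gtrsim m$. Now $L/H_0$ has a subnormal series with a bounded number of cyclic factors, so $H/H_0$ has a bounded number of generators. By the Burnside basis theorem, it is generated by the images of $x_1, \dots, x_r$, where $r$ is bounded and each $\langle x_i \rangle$ is good. Every element of the $s$th lower central factor of $H/H_0$ is a product of at most $r^s$ commutators $[x_{i_1}^j,x_{i_2},\dots,x_{i_s}]$, with $j$ an integer. As the class is bounded, $H$ lies in a bounded power of $X$. Thus $|H| \lesssim m$.
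\end{proof}

We now identify a function $u$ on $N$ with the element $\sum u(x)x$ of $\CC N$, and we call $u$ \emph{positive} if it acts as a positive semidefinite operator in the regular representation. Recall that positive functions are closed under complex conjugation and pointwise products, and that they satisfy $\sum_x u(x) \ge 0$ and $|u(x)| \le u(1)$. A \emph{projection} is a self-adjoint idempotent; it is positive and satisfies $\sum_x |u(x)|^2 = u(1)$. We write $u \cdot v$ for the pointwise product and $uv$ for the product in $\CC N$.

The central projection belonging to $\{ \theta_1, \dots, \theta_n \}$ is $e = \overline\Theta/m$. If $\lambda$ is a linear character of a subgroup $H$, then $\pi_\lambda$ denotes the projection that equals $\overline\lambda/|H|$ on $H$ and vanishes elsewhere.

\begin{lemma} \label{invariant}
There is a subgroup $M$ of $N$ that is normal in $G$ and satisfies $|M| \lesssim m \lesssim \sum_{x \in M} \Omega(x)$.
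\end{lemma}

\begin{proof}
Take $H$ from Lemma \ref{subgroup}, and write $\Theta_H = \sum b_\nu \nu$, where $\nu$ runs over $\irr H$. Then $b_\nu \ge 0$, $\sum b_\nu\nu(1) = 1$, and $\sum b_\nu^2 \gtrsim 1$. So some $\nu$ has $b_\nu \gtrsim 1$, and then $\nu(1) \lesssim 1$. Since $\nu$ is monomial, we may replace $H$ by a subgroup of bounded index and assume that $[\Theta_H,\lambda] \gtrsim 1$ for a linear character $\lambda$ of $H$. We still have $m \lesssim |H| \lesssim m$.

The function $u = e\pi_\lambda$ is a projection with $u \le e$, $u \le \pi_\lambda$, and $u(1) = [\Theta_H,\lambda]/m$. Let $g \in G$, and let $v = u \cdot \overline{u^g}$. Then $0 \le v \le \pi_\lambda \cdot \overline{\pi_\lambda^g}$, so $v$ has operator norm at most $|H \cap H^g|/|H|^2$. Also $v \le e \cdot \overline e = \Omega/m^2$. By Lemma \ref{upper}, it follows that $v = ve_{\mathcal S}$, where $e_{\mathcal S}$ is the central projection belonging to $\mathcal S$. Since $e_{\mathcal S}(1) \le Cw/|N| = C/m$, we obtain
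$$
\frac{[\Theta_H,\lambda]^2}{m^2} = v(1) \le \frac{|H \cap H^g|}{|H|^2} \cdot \frac Cm.
$$
Thus $|H:H \cap H^g|$ is bounded. Take $M$ from (c); after intersecting with $N$, we may assume that $M \le N$. Then $|M| \lesssim m$, and the sum of $\Omega$ over $H \cap M$ is at least $|H \cap M|[\Theta_H,\lambda]^2 \gtrsim m$.
\end{proof}

Suppose that $R \le N$ is normal in $G$. Let $e_R$ be the central projection of $\CC R$ belonging to the irreducible constituents of $\chi_R$, and let $w_R$ be the sum of the squares of their degrees. By Clifford's theorem, $e_R = w_R\overline{\Theta_R}/|R|$ and $[\Theta_R,\Theta_R] = 1/w_R$. Hence
\begin{equation} \label{restrict}
e|_R = \alpha(R)e_R, \quad \text{where} \quad \alpha(R) = \frac 1m \sum_{x \in R} \Omega(x) = \frac{|R|}{mw_R}.
\end{equation}
Fix $M$ as in Lemma \ref{invariant}, and fix a number $\alpha_0 > 0$, depending only on $C$, with $\alpha(M) \ge \alpha_0$. For $\varepsilon > 0$, let $M(\varepsilon)$ be generated by $M$ and the elements $x \in N$ with $|\Theta(x)| \ge \varepsilon$. This subgroup is normal in $G$.

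\begin{lemma} \label{spectrum}
We have $|M(\varepsilon)| \le B(\varepsilon)m$, where $B(\varepsilon)$ depends only on $C$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $|\Theta(x)| \ge \varepsilon$. Since $e = ee_M$, the Cauchy--Schwarz inequality gives $\varepsilon^2 \le e_M(1)\sum_{y \in xM} \Omega(y)$, and $e_M(1) = 1/(\alpha(M)m)$. Hence the elements $x$ of this kind lie in at most $t = 1/(\alpha_0\varepsilon^2)$ cosets of $M$, and these cosets form a normal subset of $G/M$.

We next bound the order of $xM$. Put $K = \langle x \rangle M$ and $L/M = C_{G/M}(xM)$, so $|G:L| \le t$. Choose an irreducible constituent $\psi$ of $\chi_L$ with $\psi(x) \ne 0$. If $\beta \in \irr{K/M}$ is nonprincipal, then $\beta\psi_K \ne \psi_K$. These two characters have equal degrees, and each is a multiple of an $L$-orbit sum, so they are orthogonal. Therefore
$$
[\psi_K,\psi_K] = \sum_{\beta \in \irr{K/M}} [\beta\psi_K,\psi_K] = [\psi_M,\psi_M] \ge \frac{\psi(1)^2}{w_M} \ge \frac{\chi(1)^2}{t^2w_M}.
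$$
This gives $m \ge |K|[\Theta_K,\Theta_K] \ge |K|/(t^2w_M)$, and so $|K:M| \le t^2/\alpha_0$ by (\ref{restrict}). By Dietzmann's argument (see Theorem 5.10 of \cite{FGT}), a normal subset of bounded size whose elements have bounded order generates a subgroup of bounded order. Thus $|M(\varepsilon):M|$ is bounded in terms of $C$ and $\varepsilon$.
\end{proof}

We come to the lower bound. Its proof follows the Fourier-analytic approach to Roth's theorem in abelian groups, as in \cite{meshulam} and \cite{green}, with the projections $\pi_\lambda$ in the role of cosets.

\begin{lemma} \label{lower}
We have $[\Theta^2,\Theta^{(2)}] \gtrsim 1/w$.
\end{lemma}

\begin{proof}
Set $\varepsilon_0 = 1$ and $\varepsilon_{i+1} = \min \{ \varepsilon_i, \alpha_0^2/(3B(\varepsilon_i)) \}$. The numbers $\alpha(M(\varepsilon_i))$ are nondecreasing and lie between $\alpha_0$ and $1$. So for some $i \le 3/\alpha_0$, the subgroups $R = M(\varepsilon_i)$ and $R_1 = M(\varepsilon_{i+1})$ satisfy $\alpha_1 - \alpha \le \alpha_0/3$, where $\alpha = \alpha(R)$ and $\alpha_1 = \alpha(R_1)$. Since $i$ is bounded, $|R| \lesssim m$.

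Write an irreducible constituent of $\chi_R$ as $\lambda^R$, where $\lambda$ is a linear character of a subgroup $H$ of $R$. Then $e_R\pi_\lambda = \pi_\lambda$. Put $u = e\pi_\lambda$. By (\ref{restrict}), we have
$$
u|_R = \alpha\pi_\lambda, \qquad u|_{R_1} = \alpha_1 e_{R_1}\pi_\lambda, \qquad u(1) = \alpha/|H|.
$$
As $e_{R_1}\pi_\lambda$ is a projection, the sum of $|u|^2$ over $R_1$ is $\alpha_1u(1)$. The sum over $R_1 \setminus R$ is therefore $\alpha(\alpha_1 - \alpha)/|H| \le \alpha^2/(3|H|)$. If $x \notin R_1$, then $|e| \le \varepsilon_{i+1}/m$ on $xH$, and so $|u(x)| \le \varepsilon_{i+1}/m \le \alpha^2/(3|H|)$.

Let $\tilde e$ and $\tilde u$ be obtained from $e$ and $u$ by applying to their values the Galois automorphism that squares the $|N|$th roots of unity. This automorphism commutes with complex conjugation, so $\tilde u$ and $\tilde e - \tilde u$ are projections. We have $\tilde e = \overline{\Theta^{(2)}}/m$, $\tilde u|_R = \alpha\pi_{\lambda^2}$, and $\tilde u(1) = \alpha/|H|$. By positivity,
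$$
\frac{|N|}{m^3}[\Theta^2,\Theta^{(2)}] = \sum_{x \in N} e(x)^2\overline{\tilde e(x)} \ge \sum_{x \in N} u(x)^2\overline{\tilde u(x)}.
$$
In the last sum, the terms with $x \in R$ add up to $\alpha^3/|H|^2$. Since $|\tilde u| \le \alpha/|H|$, the terms with $x \in R_1 \setminus R$ contribute at most $\alpha^3/(3|H|^2)$ in absolute value. Since $\sum |u(x)||\tilde u(x)| \le \alpha/|H|$, so do the terms with $x \notin R_1$. The sum is thus at least $\alpha_0^3/(3|R|^2) \gtrsim 1/m^2$, and $[\Theta^2,\Theta^{(2)}] \gtrsim m/|N| = 1/w$.
\end{proof}

Lemmas \ref{upper} and \ref{lower} give $\sqrt{\theta(1)} \lesssim 1$, and this proves Theorem \ref{odd}.

\begin{corollary} \label{three}
Suppose that $G'$ is nilpotent and $\sum_{\chi \in \irr G} \chi(1) \le C|G:G'|$. Then $G$ has a subgroup $K$ of bounded index such that $K'''$ is a $2$-group.
\end{corollary}

\begin{proof}
The hypothesis passes to quotients by normal subgroups contained in $G'$, so we may assume that $|G'|$ is odd. Applying Theorem \ref{odd} to each $G/O_{q'}(G')$, we find a bound $b$ for the character degrees of all the Sylow subgroups of $G'$. These subgroups are abelian when $q > b$, so the degrees of $G'$ are at most $b^b$. By Theorem 12.23 of \cite{text} and the Chermak--Delgado theorem (Theorem 1.41 of \cite{FGT}), $G'$ has a characteristic abelian subgroup $A$ of bounded index. Then $K = C_G(G'/A)$ has bounded index, and $K'' \le [G',K] \le A$.
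\end{proof}

\section{Main Theorems}

The results of the Introduction will be deduced from the following statement, which contains Theorem \ref{first}.

\begin{theorem} \label{main}
If $\acdd {p'}G \le a$, then $G$ has a solvable subgroup $K$ of bounded $p'$-index such that $K'$ is $p$-nilpotent and $\tau_p(K)$ is bounded.
\end{theorem}

\begin{proof}
Take $K_1$ from Corollary \ref{reduction}, and let $K_2$ be the product of the solvable radical of $K_1$ with a Sylow $p$-subgroup of $K_1$. Then $K_2$ is solvable, and it has bounded $p'$-index by Lemma \ref{radical}. By Lemma \ref{index} (3), $\tau_p(K_2)$ is bounded. Corollary \ref{solvable} now provides $K \le K_2$, and Lemma \ref{index} (3) bounds $\tau_p(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $A$ be any abelian $p'$-subgroup of $N_G(P)$, with $r$ orbits on $[P/P',A]$. We claim that $\tau_p(PA) = r$. The members of $\irrp {PA}$ are the irreducible characters that lie over linear characters of $P$. Those over a given $A$-orbit have degree sum $|A|$. Write $P/P' = D \times [P/P',A]$, where $D = C_{P/P'}(A)$. By Brauer's permutation lemma, $A$ has $r|D|$ orbits on $\irr{P/P'}$. Thus $T_p(PA) = r|D||A|$, while $PA$ has $|D||A|$ linear characters. This proves the claim, and (2) follows from Lemma \ref{index} (3).

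For (1), take $K$ from Theorem \ref{main} with $P \le K$. Let $M = O_{p'}(K)$, and let $K_0$ be the core of $K$ in $G$, which has bounded index. Then $M \cap K_0 \le O_{p'}(K_0) \le O_{p'}(G) = 1$, so $|M|$ is bounded. Since $(K/M)'$ is a $p$-group, $PM$ is normal in $K$. By the Frattini argument, $K = MN_K(P)$, and so $N_K(P)$ has bounded index. Let $B$ be a complement to $P$ in $N_K(P)$, and put $A = B \cap K_0$. We have $B' \le M$, so $A' \le M \cap K_0 = 1$. Finally, $|G:PA|$ is bounded, and so is $r = \tau_p(PA) \le |K:PA|\tau_p(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Again take $K$ from Theorem \ref{main} with $P \le K$. Then $L = N_K(P)/P'$ is solvable and has bounded index in $N_G(P)/P'$. The Frattini argument gives $K = K'N_K(P)$, so $N_K(P)$ has at least $|K:K'|$ linear characters. By Lemmas \ref{index} (2) and \ref{normal} (1), we have $\tau_p(L) \le \tau_p(N_K(P)) \le \tau_p(K)$.

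By It\^o's theorem, every irreducible character of $L$ has $p'$-degree. Hence $\tau_r(L) = \tau_p(L)$ for a prime $r$ that does not divide $|L|$. Applying Corollary \ref{solvable} and Lemma \ref{index} (3) with this prime, we obtain a subgroup $L_1$ of bounded index such that $L_1'$ is nilpotent and $\tau_r(L_1)$ is bounded. By Corollary \ref{three}, $L_1$ has a subgroup of bounded index whose third derived subgroup is a $2$-group. Let $H$ be its core in $N_G(P)/P'$. The final assertion holds because $N_G(P)/P$ has odd order when $p = 2$.
\end{proof}

Corollary \ref{fourth} is the case $P = 1$ of Theorem \ref{third}, since then $H''' \le O_2(G)$.

We close by explaining why we have not restricted the field of values. Theorem 1.4 of \cite{lewis} obtains $p$-nilpotence from the average $\acdd {\QQ_p,p'}G$, taken over the members of $\irrp G$ with values in the $p$th cyclotomic field $\QQ_p$. Theorem \ref{first} fails for this average as soon as $a > 2$.

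To see this, let $p \ge 5$, let $S$ be a group of order prime to $6p$, and let $V$ be a faithful $S$-module of characteristic $p$. Let $E$ be elementary abelian of order $3^n$ with trivial $S$-action. Form $G = (E \times V) \rtimes (S \times \langle z \rangle)$, where the involution $z$ inverts $E \times V$. Suppose that $\chi \in \irr G$ has values in $\QQ_p$ and lies over $\lambda \times \mu \in \irr{E \times V}$ with $\lambda \ne 1_E$. Then $\chi$ also lies over $\overline\lambda \times \mu$, so some element of $S$ inverts $\mu$. As $|S|$ is odd, $\mu = 1_V$. Thus $\chi = (\lambda \times \phi)^G$ for some $\phi \in \irr S$. Now $\chi_S = 2\phi$, so $\phi$ is rational, and hence principal. The $\QQ_p$-valued irreducible characters of $G$ are therefore those of $G/E$ together with $(3^n - 1)/2$ characters of degree $2$. So $\acdd {\QQ_p,p'}G$ tends to $2$ as $n$ grows.

On the other hand, if $K$ has $p'$-index and $K'$ is $p$-nilpotent, then $V \le K$ and $(K \cap S)'$ centralizes $V$. Hence $K \cap S$ is abelian, and we can make $|G:K|$ as large as we please by the choice of $S$.

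\end{document}
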